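\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Inst}{\operatorname{Inst}}
\newcommand{\im}{\operatorname{im}}

\title[A converse to the Kato--Matsumoto theorem]{A converse to the Kato--Matsumoto theorem for complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
The Milnor fibre of a smoothing of an $n$-dimensional complete intersection with $d$-dimensional singular locus is $(n-d-1)$-connected. We prove that, conversely, every $(n-d-1)$-connected finite complex $K$ with $3\dim K+2\le n$ is homotopy equivalent to such a Milnor fibre. Thus the homotopy types of Milnor fibres of reduced complete intersections are exactly those of connected finite complexes, and normal complete intersections give exactly the simply connected ones. We also show that every connected finite complex is homotopy equivalent to a disentanglement of a corank one map germ.

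\medskip\noindent
MSC classification: 32S55, 32S30, 58K60.\\
Keywords: Milnor fibre, complete intersection, homotopy type, disentanglement.
\end{abstract}

\maketitle

\section{Introduction}

For an isolated hypersurface singularity of dimension $n$, Milnor \cite{Mil} determined the possible homotopy types of the nearby smooth fibre: they are the bouquets of $n$-spheres. Hamm \cite{Ham} obtained the same answer for isolated complete intersection singularities. When the singular locus has dimension $d>0$, much less is known. Kato and Matsumoto \cite{KM} proved that the Milnor fibre of a function germ is $(n-d-1)$-connected. Pe\~nafort Sanchis and Zach \cite{PZ} gave a proof for smoothings of complete intersections, and used it to bound the rational homology of disentanglements of corank one map germs. Liu, Pe\~nafort Sanchis and Zach \cite{LPZ} later removed the assumption on the corank.

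These theorems leave open which homotopy types occur. For special classes of singularities with small singular locus the fibre is still a bouquet of spheres, see \cite{Sie,FM}. In the other direction, Zuber \cite{Zub} found a non-formal Milnor fibre. The result closest to ours is due to Fern\'andez de Bobadilla \cite{Bob}: the local complement of any analytic set germ is homotopy equivalent to the Milnor fibre of a function. Suciu \cite{Suc} used this to produce highly connected non-formal fibres for which the Kato--Matsumoto bound is attained; see also \cite{IN}. All these fibres are modelled on complements of analytic sets or on smooth varieties. The homotopy types of smooth varieties are restricted by Hodge theory \cite{Mor}, and one might expect similar restrictions for all Milnor fibres.

In this work we determine the homotopy types that occur for complete intersections whose singular locus has a given codimension. Connectivity turns out to be the only condition. The realization is exact, with no suspension and no additional summand, and it takes place in a dimension that depends only on the dimension of the complex. We also obtain realization theorems for disentanglements.

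The proof turns connectivity into a bound on a number of equations. A $(c-1)$-connected complex is first replaced by a subcomplex of a join of finite sets that contains the whole $c$-skeleton of the join. The associated union of linear spaces in $\CC^m$ is then cut out by only $m-1-c$ equations. These are usually far from a regular sequence, but they become one when their coefficients are allowed to vary. The Milnor fibre of the resulting family has the homotopy type of the original complex.

Three ingredients come from earlier work. Complexifications of simplicial complexes were used for realization problems by Simpson \cite{Sim} and by Kapovich and Koll\'ar \cite{KK}. Summing monomials of equal degree to save equations goes back to Schmitt and Vogel \cite{SV} and Gr\"abe \cite{Gra}. The use of auxiliary variables that enter linearly, so that a projection has convex fibres, is as in \cite{Bob}.

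\section{Overview and results}

A \emph{finite complex} is a non-empty finite CW complex. Every non-empty space is $(-1)$-connected. A \emph{smoothing} of a germ $(Z_0,0)$ is a flat holomorphic germ
\[
h\colon (Z,0)\to(\CC,0)
\]
with central fibre $(Z_0,0)$ whose other fibres are smooth. The total space $Z$ may be singular. The \emph{Milnor fibre} is $Z\cap B_\varepsilon\cap h^{-1}(t)$ for $0<|t|\ll\varepsilon\ll1$. For non-isolated singularities it depends on the smoothing. We say that a smoothing has \emph{type} $(n,d)$, where $0\le d\le n$, if $Z_0$ is a complete intersection of dimension $n$ whose singular locus has dimension at most $d$.

\begin{theorem}\label{thm:main}
Let $0\le d\le n$ and let $K$ be a finite complex with $3\dim K+2\le n$. Then $K$ is homotopy equivalent to the Milnor fibre of a smoothing of type $(n,d)$ if and only if $K$ is $(n-d-1)$-connected.
\end{theorem}

A complete intersection is reduced if and only if its singular locus has codimension at least one, and normal if and only if this codimension is at least two. Letting $n$ vary therefore gives the following classification.

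\begin{corollary}\label{cor:main}
For every $c\ge0$, the Milnor fibres of smoothings of complete intersections with singular locus of codimension at least $c$ are, up to homotopy, exactly the $(c-1)$-connected finite complexes. In particular, arbitrary, reduced and normal complete intersections give, respectively, all finite complexes, all connected ones and all simply connected ones.
\end{corollary}

Without any assumption on $\dim K$, the converse still holds below the middle dimension.

\begin{theorem}\label{thm:all}
Let $0\le d\le n$ and let $K$ be any $(n-d-1)$-connected finite complex. There is a smoothing of type $(n,d)$ whose Milnor fibre $F$ admits an $n$-connected map $F\to K$. If moreover $n\ge2$, $\dim K\le n$ and $K$ is simply connected, then
\[
F\simeq K\vee S^n\vee\dots\vee S^n .
\]
\end{theorem}

For map germs we prove the following; the terminology is recalled in Section~\ref{sec:unf}.

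\begin{theorem}\label{thm:dis}
Let $K$ be a finite complex.
\begin{enumerate}
\item If $K$ is connected, then it is homotopy equivalent to a disentanglement of a finite corank one germ $(\CC^n,0)\to(\CC^N,0)$, for some $n<N$.
\item If $K$ is $(c-1)$-connected, then its double suspension $\Sigma^2K$ is homotopy equivalent to a disentanglement of a dimensionally correct corank one germ $f\colon(\CC^n,0)\to(\CC^N,0)$ without triple points, such that
\[
2n-N+1-\dim\Inst(f)=c+2 .
\]
\end{enumerate}
\end{theorem}

The left side of this formula is the lowest degree in which double points can contribute vanishing homology, by \cite{PZ,LPZ}. The right side is the lowest degree in which $\Sigma^2K$ can have reduced homology.

We do not know the best dimension bound in Theorem~\ref{thm:main}. Our smoothings use several equations, and we do not settle the corresponding question for smoothings of hypersurfaces. The following examples illustrate the statements.

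\begin{example}
The Milnor fibre of $xyz\colon(\CC^3,0)\to(\CC,0)$ is homotopy equivalent to a torus. So the conclusion of \cite[Section 4.3]{PZ}, which is worded in terms of bouquets of spheres, has to be read as a statement about the dimensions of cells. Theorem~\ref{thm:main} shows that, in its range, the attaching maps of these cells are arbitrary.
\end{example}

\begin{example}\label{ex:rp2}
The real projective plane has a triangulation with triangles
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246 .
\]
Let $q_j(x_1,\dots,x_6)$ be the sum of the squarefree monomials of degree $j$ whose support is not a face. Define $Z\subset\CC^{15}$, with coordinates $x_1,\dots,x_6,v_4,\dots,v_{12}$, by
\[
q_j(x)=\sum_{i=1}^6 v_{i+j}\,x_i^{\,j},\qquad j=3,4,5,6 .
\]
Then $h=x_1+\dots+x_6$ is a smoothing of type $(10,9)$ whose Milnor fibre is homotopy equivalent to $\RR\PP^2$. We verify this in Section~\ref{sec:revisit}.
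\end{example}

\section{Preliminaries}

\subsection{Milnor fibres and hyperplane sections}

By L\^e's fibration theorem \cite{Le}, every holomorphic function on an analytic germ has a Milnor fibre. Its homotopy type is the same for open and closed balls, and does not depend on the real analytic function used to define the balls. The Milnor fibre of a smoothing of type $(n,d)$ has the homotopy type of a finite complex of dimension at most $n$. We use the following Lefschetz theorem.

\begin{theorem}[{\cite[Section 4.3]{PZ}}]\label{thm:slice}
Consider a smoothing of an $n$-dimensional complete intersection with singular locus of dimension $d\ge1$ and Milnor fibre $F$. A generic hyperplane section is a smoothing of an $(n-1)$-dimensional complete intersection with singular locus of dimension $d-1$. Up to homotopy, $F$ is obtained from the Milnor fibre of this section by attaching $n$-cells.
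\end{theorem}

After $d$ sections the singularity is isolated and Hamm's theorem applies. Hence the Milnor fibre of a smoothing of type $(n,d)$ is $(n-d-1)$-connected. This is the known implication in Theorem~\ref{thm:main}.

\subsection{Unfoldings and multiple points}\label{sec:unf}

We follow \cite{MN,PZ}. Let $f\colon(\CC^n,0)\to(\CC^N,0)$ be finite, with $n<N$, and let $(f_t,t)$ be a one-parameter unfolding. We call the Milnor fibre of the function $t$ on the image of the unfolding the \emph{nearby image}. It is $\im f_t\cap\overline B_\varepsilon$ for $0<|t|\ll\varepsilon\ll1$. If $f_t$ is stable for $t\neq0$, the unfolding is a \emph{stabilization} and the nearby image is a \emph{disentanglement} of $f$. The set of points of the target over which $f$ is not stable is denoted $\Inst(f)$.

The germ $f$ is \emph{dimensionally correct} if each multiple point space $D^k(f)$ is empty or has dimension $kn-(k-1)N$. A corank one map is stable if and only if each $D^k$ is empty or smooth of that dimension \cite{MM}. We need equations only for maps of the form
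\begin{equation}\label{eq:fold}
(y,z)\mapsto\big(y,\ z^2,\ zG(y,z^2)\big),\qquad z\in\CC,
\end{equation}
with $G$ vector valued. Here $D^2\cong\{G(y,z^2)=0\}$ and $D^3=\emptyset$.

\subsection{Semialgebraic sets}

We use three standard facts, see \cite[Sections 2.6, 9.2, 9.3]{BCR}.

\begin{enumerate}
\item[(S1)] \emph{Hardt triviality.} A continuous semialgebraic map is trivial over each piece of a finite semialgebraic partition of its target. In particular, let $\varphi\colon X\to\RR$ be continuous and semialgebraic. Then the inclusions between the sets $\{\varphi<\delta\}$, for small $\delta>0$, are homotopy equivalences. So are the inclusions of $\{\varphi<R\}$ and $\{\varphi\le R\}$ in $X$, for large $R$.
\item[(S2)] \emph{Triangulation.} Semialgebraic pairs can be triangulated, and compact semialgebraic sets are neighbourhood retracts. If $X$ is compact and $\varphi\ge0$, then $\varphi^{-1}(0)$ is a deformation retract of $\{\varphi\le\delta\}$ for small $\delta$.
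\item[(S3)] \emph{Polynomial bounds.} Let $\tau(\varepsilon,t)$ be a positive semialgebraic function, defined for $0<t\ll\varepsilon\ll1$. There is an integer $M\geq1$, independent of $\varepsilon$, such that $\tau(\varepsilon,t)>t^M$ when $t$ is small enough in terms of $\varepsilon$. Indeed, the graphs of the functions $\tau(\varepsilon,\cdot)$ lie on plane curves of bounded degree.
\end{enumerate}

\section{Connectivity and the number of equations}

Throughout this section $0\le c<k$ are fixed integers. Given disjoint non-empty finite sets $V_0,\dots,V_k$ and a further vertex $o$, consider the join
\[
J=\{o\}*V_0*\dots*V_k .
\]
We say that the elements of $V_i$ have \emph{colour} $i$. The faces of $J$ are the sets of vertices with at most one vertex of each colour; they may or may not contain $o$. We write unions of faces by juxtaposition.

\begin{definition}
A \emph{model} is a subcomplex $L$ of such a join $J$, with $\dim L\le k$, that contains the $c$-skeleton $J^{(c)}$. An \emph{expansion} of $L$ is a model $L'\supset L$, with possibly larger sets $V_i$, such that the inclusion is a homotopy equivalence.
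\end{definition}

Since $J$ is a cone, every model is $(c-1)$-connected. We shall prove the converse, up to homotopy. The difficulty is that each new vertex forces us to add many new faces, and these must not change the homotopy type.

\subsection{Representing homotopy classes by faces}

Assume $c\ge1$ and let $L$ be a model. The faces $\sigma$ of $J$ with $|\sigma\cup\{o\}|\le c+1$ form a cone $\Gamma\subset L$, and we identify $\pi_c(L,o)$ with $\pi_c(L/\Gamma)$. We write this group additively, although it need not be commutative when $c=1$.

By a \emph{tuple} we mean a sequence $a=(a_0,\dots,a_c)$ of vertices different from $o$ and of distinct colours. It is an oriented $c$-simplex of $L$ with boundary in $\Gamma$, so it defines a class $[a]\in\pi_c(L,o)$. These classes generate the group, because $J^{(c)}/\Gamma$ is the bouquet of the corresponding spheres. Exchanging two entries changes $[a]$ into $-[a]$.

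For a vertex $w$ of a colour not occurring in $a$, let $a^{(j)}$ be the tuple obtained by replacing $a_j$ with $w$. The boundaries of $(c+1)$-simplices give the relations
\begin{align}
[a]&=0 &&\text{if } oa\in L,\label{eq:R0}\\
[a]&=[a^{(c)}]+\dots+[a^{(1)}]+[a^{(0)}] &&\text{if } wa\in L.\label{eq:R1}
\end{align}
For $c=1$, the second relation says that the edge from $a_0$ to $a_1$ is homotopic to the path through $w$.

\begin{lemma}\label{lem:represent}
For every non-zero $\gamma\in\pi_c(L,o)$ there is an expansion of $L$ in which $\gamma$ is the class of a single tuple.
\end{lemma}

\begin{proof}
\emph{Step 1: adding a vertex.} Add a new vertex $w$ to $V_i$. Let $R$ be the set of faces $\rho$ of $J$, including the empty one, that have at most $c$ vertices and contain neither $o$ nor a vertex of colour $i$. Add to $L$ the pairs of faces
\[
(w\rho,\ ow\rho),\qquad\rho\in R,
\]
in order of increasing size. When a pair is added, all facets of $ow\rho$ other than $w\rho$ are already present. Thus each step is the inverse of an elementary collapse. The result contains the $c$-skeleton of the new join, and the new faces have dimension at most $c+1\le k$. It is therefore an expansion.

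We shall vary this procedure. Let $a,b$ be tuples avoiding the colour $i$. Let $\rho_1\subset a$ and $\rho_2\subset b$ have $c$ vertices each, with $\rho_2\not\subset a$. Omit the pairs belonging to $\rho_1$ and $\rho_2$, and at the end add instead
\[
(w\rho_1,\ wa)\quad\text{and then}\quad(w\rho_2,\ wb).
\]
In each of these two pairs the first face is the only missing facet of the second. So we again obtain an expansion. We call $\rho_1,\rho_2$ \emph{exceptional}. One may also use just one exceptional face $\rho_1\subset a$. By \eqref{eq:R0}, a tuple with vertex set $w\rho$ has class zero unless $\rho$ is exceptional.

\emph{Step 2: replacing an entry.} Take the single exceptional face $\rho_1=a\setminus\{a_j\}$. Then \eqref{eq:R1} gives $[a^{(j)}]=[a]$. Hence, after an expansion, any entry of a tuple can be replaced by a new vertex of any colour not occurring in the tuple, without changing the class. Such a colour always exists, since $k+1\ge c+2$.

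\emph{Step 3: aligning two tuples.} Let $a$ and $b$ be tuples. By Step 2 we can arrange that $a_j$ and $b_j$ have colour $j$, successively for $j=0,\dots,c$. If the colour $j$ is occupied by a later entry, we first move that entry to an unused colour. Moving $a_0$ to an unused colour and back, we also arrange that $a_0\ne b_0$.

Now, for $j=1,\dots,c$ in turn, add a vertex $w$ of an unused colour, with exceptional faces
\[
\rho_1=a\setminus\{a_j\},\qquad\rho_2=b\setminus\{b_j\}.
\]
Since $a_0$ and $b_0$ are distinct and have the same colour, $\rho_1\not\subset b$ and $\rho_2\not\subset a$. So $[a^{(j)}]=[a]$ and $[b^{(j)}]=[b]$, and we replace $a,b$ by $a^{(j)},b^{(j)}$. The two tuples still have the same colours, entry by entry. At the end they differ only in their initial entries.

\emph{Step 4: taking a difference.} For tuples aligned in this way, add a vertex of an unused colour with exceptional faces
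\[
\rho_1=a\setminus\{a_0\}=b\setminus\{b_0\},\qquad\rho_2=b\setminus\{b_1\}.
\]
This is allowed because $b_0\in\rho_2\setminus a$. Since $a^{(0)}=b^{(0)}$, relation \eqref{eq:R1} gives
\[
[a]=[a^{(0)}],\qquad [b]=[b^{(1)}]+[b^{(0)}]=[b^{(1)}]+[a].
\]
So $[b]-[a]$ is the class of the tuple $b^{(1)}$.

Tuples keep their classes under expansions. The lemma now follows by induction on the length of $\gamma$ as a word in the classes of tuples.
\end{proof}

\begin{proposition}\label{prop:model}
Every $(c-1)$-connected finite complex $K$ of dimension at most $k$ is homotopy equivalent to a model.
\end{proposition}

\begin{proof}
We may assume that $K$ is a simplicial complex \cite[Theorem 2C.5]{Hat}. After attaching a $k$-simplex at a vertex, it has dimension exactly $k$. Replace $K$ by its barycentric subdivision and let $V_i$ be the set of barycentres of the $i$-simplices. Then $K\subset J$. If $c=0$, we obtain a model by joining $o$ to one vertex of $K$ by an edge.

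Let $c\ge1$ and consider the model $L=K\cup J^{(c)}$. We claim that
\begin{equation}\label{eq:wedge}
L\simeq K\vee\textstyle\bigvee^sS^c
\end{equation}
for some $s\ge0$. For $c=1$ this holds because $L$ is connected and arises from the connected complex $K$ by adding vertices and edges. For $c\ge2$ both spaces are $(c-1)$-connected, and the relative cells have dimension at most $c$. So $H_*(L,K)$ is free and concentrated in degree $c$, and $\pi_c(L)=H_c(L)\to H_c(L,K)$ is onto. Lifting a basis gives a map $K\vee\bigvee^sS^c\to L$. It is a homology isomorphism of simply connected complexes, hence a homotopy equivalence.

Suppose that a model $L$ satisfies \eqref{eq:wedge} with $s\ge1$, and let $\gamma\neq0$ be the class of the last sphere. By Lemma~\ref{lem:represent} we may assume that $\gamma=[a]$ for a tuple $a$. By \eqref{eq:R0} the face $oa$ is not in $L$, while its boundary lies in $J^{(c)}\subset L$. Adding $oa$ attaches a $(c+1)$-cell along $\gamma$. This gives a model satisfying \eqref{eq:wedge} with $s-1$ spheres, and we conclude by induction.
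\end{proof}

\subsection{Equations for a model}

\begin{definition}
Let $L$ be a finite simplicial complex and $h$ a linear form on $\CC^m$. A \emph{linear realization} of $L$ consists of vectors $e_a\in\CC^m$ with $h(e_a)=1$, one for each vertex $a$, with the following property. Every point of the cone
\[
C(L)=\bigcup_{\sigma\in L}\operatorname{span}_\CC\{e_a:a\in\sigma\}
\]
has a unique expression $\sum\xi_ae_a$ whose support $\{a:\xi_a\ne0\}$ is a face of $L$, possibly the empty one.
\end{definition}

\begin{lemma}\label{lem:equations}
Every model $L$ has a linear realization in $\CC^{2k+3}$ for which $C(L)$ is the zero set of $2k+2-c$ homogeneous polynomials of positive degrees, not all of degree one.
\end{lemma}

Here and below the zero polynomial is allowed, with any assigned degree.

\begin{proof}
Use coordinates $x_o,x_0,y_0,\dots,x_k,y_k$ and put $h=x_o+x_0+\dots+x_k$. Choose distinct complex numbers $\lambda_a$ for the vertices $a\ne o$. Let $e_o$ be the unit vector of the $x_o$-axis. For $a\in V_i$, let $e_a$ be the vector $(1,\lambda_a)$ in the $(x_i,y_i)$-plane. This is a linear realization of $J$, and hence of $L$. The cone $C(J)$ is the zero set of the $k+1$ polynomials
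\[
p_i=\prod_{a\in V_i}(y_i-\lambda_ax_i),\qquad 0\le i\le k .
\]

Choose $\nu\ge\max_i|V_i|$. Put $\ell_o=x_o^\nu$ and, for $a\in V_i$,
\[
\ell_a=x_i^{\nu-|V_i|+1}\prod_{b\in V_i\setminus\{a\}}\frac{y_i-\lambda_bx_i}{\lambda_a-\lambda_b}.
\]
These are forms of degree $\nu$, and $\ell_a=\xi_a^\nu$ on $C(J)$. Define $k+1-c$ further forms, of degrees $j\nu\ge2$, by
\[
q_j=\sum_{\substack{\sigma\in J\setminus L\\ |\sigma|=j}}\ \prod_{a\in\sigma}\ell_a,\qquad c+2\le j\le k+2 .
\]

Consider a point of $C(J)$ with support $\sigma$. If $\sigma\in L$, every summand of every $q_j$ vanishes there. If $\sigma\notin L$, then $c+2\le|\sigma|\le k+2$ because $J^{(c)}\subset L$, and exactly one summand of $q_{|\sigma|}$ is non-zero. So the $p_i$ and $q_j$ cut out $C(L)$.
\end{proof}

\section{Milnor fibres and disentanglements with prescribed homotopy type}

\subsection{From equations to smoothings}

\begin{proposition}\label{prop:smoothing}
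Let $C=C(L)\subset\CC^m$ come from a linear realization of $L$ with linear form $h$. Suppose that $C$ is the zero set of $P=(P_1,\dots,P_r)$, where $r<m$ and the $P_j$ are homogeneous of degrees $\nu_j\ge1$, not all equal to one. Let $A(x)$ be an $r\times d$ matrix whose $j$-th row consists of forms of degree $\nu_j$, and which has rank $r$ at every point of $C\setminus\{0\}$. Put
\[
Z=\{(x,v)\in\CC^m\times\CC^d:\ P(x)=A(x)v\}.
\]
Then $h\colon(Z,0)\to(\CC,0)$ is a smoothing of a complete intersection of dimension $n=m-1-r+d$ with singular locus $\{0\}\times\CC^d$. Its Milnor fibre is homotopy equivalent to $L$.
\end{proposition}

\begin{proof}
In this proof a cone is a set invariant under positive real scalars. For $\delta>0$ let
\[
T_\delta=\{x\in\CC^m\setminus\{0\}:\ P(x)=A(x)v\text{ for some $v$ with }|v|<\delta\}.
\]
Each equation is homogeneous in $x$, so $T_\delta$ is a cone containing $C\setminus\{0\}$. Its points satisfy $|P(x)|\le\delta\|A(x)\|$. By compactness of the unit sphere,
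\begin{equation}\label{eq:basis}
\text{every open cone containing $C\setminus\{0\}$ contains some $T_\delta$.}
\end{equation}
In particular, for small $\delta$ the set $T_\delta$ lies in the open cone $\Omega$ where $A$ has rank $r$. We consider only such $\delta$.

\emph{Step 1: the singularity.} At a point of $Z$ with $x\ne0$ and $|v|<\delta$, the derivative of the equations with respect to $v$ has rank $r$. There $Z$ is smooth of dimension $n+1$ and its projection to $\CC^m$ is a submersion. Hence so is $h$. The remaining points of $Z$ near the origin form $\{0\}\times\CC^d$, which lies in $Z_0=h^{-1}(0)$ and has dimension $d\le n$.

It follows that the non-zero fibres are smooth and that $\dim Z_0\le n$. Since $Z_0$ is defined by $r+1$ equations in $n+r+1$ variables, these form a regular sequence. Thus $Z_0$ is a complete intersection of dimension $n$ and $h$ is flat. An equation with $\nu_j\ge2$ has zero differential along $\{0\}\times\CC^d$, so this is exactly the singular locus.

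\emph{Step 2: the Milnor fibre as a tube.} Put $H=\{h=1\}\subset\CC^m$ and
\[
W_\delta=\{(x,v)\in Z:\ x\in H,\ |v|<\delta\},\qquad U_\delta=T_\delta\cap H .
\]
For $t>0$, the map $(x,v)\mapsto(x/t,v)$ identifies the part of $h^{-1}(t)\subset Z$ in the open ball of radius $\delta$ with
\[
\Big\{(x,v)\in W_\delta:\ \frac{|x|^2}{\delta^2-|v|^2}<t^{-2}\Big\}.
\]
By (S1) this is homotopy equivalent to $W_\delta$ for small $t$.

For $x\in\Omega$, the solution of $A(x)v=P(x)$ of least norm is
\[
s(x)=A(x)^*\big(A(x)A(x)^*\big)^{-1}P(x).
\]
It is continuous and semialgebraic in $x$. So $T_\delta=\{x\in\Omega:|s(x)|<\delta\}$ is open. Moving $v$ linearly to $s(x)$ is a deformation retraction of $W_\delta$ onto the graph of $s$ over $U_\delta$. Hence the Milnor fibre is homotopy equivalent to $U_\delta$ for small $\delta$. Applying (S1) to $|s|$ on $\Omega\cap H$, we fix $\delta$ so small that, in addition,
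\begin{equation}\label{eq:constant}
U_{\delta'}\hookrightarrow U_\delta\text{ is a homotopy equivalence for all }0<\delta'\le\delta .
\end{equation}

\emph{Step 3: the core of the tube.} Let $Y=C\cap H$. The coefficients $\xi_a$ are continuous on $C$, being linear on each of its subspaces. Define
\[
\beta\colon C\setminus\{0\}\to Y,\qquad
\beta\Big(\sum\xi_ae_a\Big)=\frac{\sum|\xi_a|e_a}{\sum|\xi_a|}.
\]
Its image is the union of the real simplices spanned by the faces of $L$. This union is a geometric realization of $L$, and $\beta$ is the identity on it. The points $x$ and $\beta(x)$ lie in a common subspace of $C$. So the linear homotopy from $x$ to $\beta(x)$ shows that $Y\simeq L$.

\emph{Step 4: retracting the tube onto its core.} The set $Y$ is not compact in general, so we work with cones. By (S2), the intersection of $C$ with the unit sphere is a neighbourhood retract in that sphere. Extending radially gives an open cone $\mathcal N\supset C\setminus\{0\}$ and a retraction $\psi_0\colon\mathcal N\to C\setminus\{0\}$ that commutes with positive scalars. We correct it so that it preserves $h$:
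\[
\psi(x)=\psi_0(x)+h\big(x-\psi_0(x)\big)\,\beta\big(\psi_0(x)\big).
\]
This map is continuous, takes values in $C$, commutes with positive scalars and is the identity on $C\setminus\{0\}$. Since $h\circ\beta=1$, it satisfies $h\circ\psi=h$.

The points $x\in\mathcal N$ for which the segment from $x$ to $\psi(x)$ lies in $T_\delta$ form an open cone containing $C\setminus\{0\}$. By \eqref{eq:basis} it contains $T_{\delta'}$ for some $\delta'\le\delta$. Then $\psi\colon U_{\delta'}\to Y$ is a retraction, and the composite
\[
U_{\delta'}\xrightarrow{\ \psi\ }Y\hookrightarrow U_\delta
\]
is homotopic to the inclusion along these segments. By \eqref{eq:constant}, $\psi$ has a left homotopy inverse. As a retraction it also has a right inverse. So $U_\delta\simeq U_{\delta'}\simeq Y\simeq L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Necessity was explained after Theorem~\ref{thm:slice}. Put $c=n-d$ and $k=\dim K$, and assume that $K$ is $(c-1)$-connected.

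If $k\le c$, then $K$ is homotopy equivalent to a bouquet of $\mu\ge0$ spheres of dimension $c$. It is realized by the function $z_0^{\mu+1}+z_1^2+\dots+z_c^2$ on $\CC^{n+1}$.

Let $c<k$. By Proposition~\ref{prop:model}, $K$ is homotopy equivalent to a model $L$. By Lemma~\ref{lem:equations}, the cone $C=C(L)\subset\CC^m$ is cut out by $r$ forms $P_j$, where
\[
m=2k+3,\qquad r=2k+2-c=m-1-c .
\]
The assumption $n\ge3k+2$ says that $d\ge r+k$.

It remains to find the matrix $A$. Let $\mathcal A$ be the vector space of $r\times d$ matrices whose $j$-th row consists of forms of degree $\deg P_j$. For $x\ne0$, evaluation at $x$ maps $\mathcal A$ onto $\CC^{r\times d}$. So the matrices having rank less than $r$ at $x$ form a subset of codimension $d-r+1\ge k+1$, which depends only on $[x]\in\PP^{m-1}$. The projectivization of $C$ has dimension at most $k$. Hence a general $A\in\mathcal A$ has rank $r$ on all of $C\setminus\{0\}$.

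Proposition~\ref{prop:smoothing} now gives a smoothing of a complete intersection of dimension $c+d=n$, with singular locus of dimension $d$ and Milnor fibre homotopy equivalent to $K$. \qed

\subsection{Proof of Theorem \ref{thm:all}}

Put $c=n-d$. After attaching a simplex at a point, we may assume that $\dim K>c$. Choose $n'\ge\max(n,3\dim K+2)$. The construction above gives a smoothing of dimension $n'$, with singular locus of dimension exactly $n'-c$ and Milnor fibre $F'\simeq K$. Applying Theorem~\ref{thm:slice} $n'-n$ times gives a smoothing of type $(n,d)$, with Milnor fibre $F$. Up to homotopy, $F'$ is obtained from $F$ by attaching cells of dimension greater than $n$. This provides an $n$-connected map $g\colon F\to K$.

Suppose now that $n\ge2$, $\dim K\le n$ and $K$ is simply connected. Then $F$ is simply connected and $g$ has a section $K\to F$ up to homotopy. The homology of $F$ vanishes above degree $n$ and is free in degree $n$. Hence the kernel of $g_*$ is a free group concentrated in degree $n$. It is the image of $H_{n+1}(K,F)\cong\pi_{n+1}(K,F)$, so it has a basis represented by maps $S^n\to F$. Together with the section these give a homology isomorphism $K\vee\bigvee S^n\to F$, which is a homotopy equivalence. \qed

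\subsection{Stabilizing a perturbation}

The next lemma allows us to ignore stability when constructing disentanglements.

\begin{lemma}\label{lem:stabilize}
Let $(f_t,t)$ be a polynomial unfolding of a finite germ $f_0\colon(\CC^n,0)\to(\CC^N,0)$, with $n<N$, and let $X$ be its nearby image. For some $l$, the germ $f_0\times\operatorname{id}_{\CC^l}$ has a disentanglement homotopy equivalent to $X$.
\end{lemma}

\begin{proof}
By Mather's construction of stable unfoldings (see \cite{MN}), there are polynomial maps $g_1,\dots,g_l$ such that, for
\[
\Phi_t(x,v)=\Big(f_t(x)+\sum v_ig_i(x),\ v\Big),
\]
the germ $\Phi_0$ is stable. Its unfolding $(\Phi_t,t)$ is then trivial. So we can fix a small finite semialgebraic representative for which every $\Phi_t$ is stable. For $M\ge1$ consider
\[
f'_t(x,v)=\Big(f_t(x)+t^M\sum v_ig_i(x),\ v\Big).
\]
For $t\ne0$ this is a restriction of $\Phi_t$, up to rescaling $v$ in the source and target. Hence it defines a stabilization of $f_0\times\operatorname{id}$.

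For positive $\varepsilon,t$ and $0\le\tau\le1$, put
\[
X(\varepsilon,t,\tau)=\{(y,w)\in\im\Phi_t:\ |y|\le\varepsilon,\ |w|^2\le\tau^2(\varepsilon^2-|y|^2)\}.
\]
Let $0<t\ll\varepsilon\ll1$. Then $X(\varepsilon,t,0)\simeq X$, and the substitution $w=t^Mv$ identifies the disentanglement with $X(\varepsilon,t,t^M)$.

Fix $\varepsilon$ and $t$, and consider the compact semialgebraic set
\[
\bigcup_{0\le\sigma\le\tau}X(\varepsilon,t,\sigma)\times\{\sigma\}.
\]
Its slices increase with $\sigma$, so it deformation retracts onto the slice $\sigma=\tau$. By (S2) it also deformation retracts onto the slice $\sigma=0$ when $\tau$ is small. Thus $X(\varepsilon,t,\tau)\simeq X$ for all small $\tau$.

By (S1), the triples $(\varepsilon,t,\tau)$ with $X(\varepsilon,t,\tau)\simeq X$ form a semialgebraic set. Let $\tau_0(\varepsilon,t)$ be the largest number in $(0,1]$ such that this holds for all $\tau<\tau_0(\varepsilon,t)$. Then $\tau_0$ is a positive semialgebraic function. Choosing $M$ by (S3) finishes the proof.
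\end{proof}

Passing from $f_0$ to $f_0\times\operatorname{id}$ preserves the corank, dimensional correctness, the absence of triple points and the number $2n-N-\dim\Inst(f_0)$. So in Theorem~\ref{thm:dis} it suffices to construct nearby images.

\subsection{Proof of Theorem \ref{thm:dis}}

(1) We may assume that $K$ is a connected simplicial complex with vertices $0,\dots,p$, where $p\ge1$. Cover it by contractible subcomplexes $K_1,\dots,K_\mu$, with $\mu\ge2$, each containing the vertex $0$. For instance, take each simplex together with a shortest edge path joining it to $0$.

Use coordinates $x=(x_1,\dots,x_p)$ and $z$ on the source, and put
\[
x_0=t-\sum_{i=1}^px_i,\qquad x^\sigma=\prod_{i\in\sigma}x_i,\qquad
Q=\prod_{j=1}^\mu(z-jt),\qquad Q_j=\frac{Q}{z-jt}.
\]
Define
\[
f_t(x,z)=\Big(x,\ Q,\ (zQx_i)_{1\le i\le p},\ (Q_jx^\sigma)_{j,\sigma}\Big),
\]
where $1\le j\le\mu$ and $\sigma$ runs over the subsets of $\{0,\dots,p\}$ that are not faces of $K_j$. All components are homogeneous in $(x,z,t)$, and all except $x$ have degree at least two. Since $Q$ is monic in $z$, each $f_t$ is finite, and $f_0$ has corank one. Rescaling by the weights and applying (S1), we see that the nearby image is homotopy equivalent to the whole image of $f_1$.

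Set $t=1$, so that $x_0,\dots,x_p$ are barycentric coordinates on $\CC^p$. Let $Y_j\subset\CC^p$ be the set of points whose support is a face of $K_j$, and let $Y=\bigcup Y_j$. As in Step 3 of Proposition~\ref{prop:smoothing}, $Y\simeq K$ and each $Y_j$ is contractible.

We determine when $f_1(x,z)=f_1(x,z')$ with $z\ne z'$. If $x=0$, all the monomials $x^\sigma$ that occur vanish, and the condition is $Q(z)=Q(z')$. If $x\ne0$, the components $Q$ and $zQx_i$ force $Q(z)=Q(z')=0$. Then $z=i$ and $z'=j$ for some $i\ne j$, and the remaining components agree exactly when $x\in Y_i\cap Y_j$.

So all identifications take place within $E=\{x=0\}\cup\{Q=0\}$. This set consists of $\mu$ parallel hyperplanes and a line meeting each of them once. It is contractible, and hence a strong deformation retract of the source. Since $f_1$ is proper, $f_1(E)$ is a deformation retract of $\im f_1$.

By the description above, $f_1(E)$ is obtained from $Y$ by attaching a copy of $\CC^p$ along each $Y_j$ and a line at the point $x=0$. As the $Y_j$ are contractible, $f_1(E)\simeq Y\simeq K$.

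\medskip
(2) We may assume that $\dim K>c$. Take the smoothing $h\colon Z\to\CC$ constructed in Section~\ref{sec:proofmain}, for any sufficiently large $d$. Its Milnor fibre is $F\simeq K$, and $Z\subset\CC^m\times\CC^d$ is defined by the $r=m-1-c$ equations $G=P(x)-A(x)v$. Put
\[
f_t(x,v,z)=\big(x,\ v,\ z^2,\ zG(x,v),\ z(z^2+h(x)-t)\big).
\]
The source has dimension $n=m+d+1$ and the target has dimension $N=n+r+1$. This map has the form \eqref{eq:fold}, so it has no triple points and
\[
D^2(f_t)=\{(x,v,z)\in Z\times\CC:\ h(x)+z^2=t\}.
\]
The space $D^2(f_0)$ has dimension $c+d+1=2n-N$, so $f_0$ is dimensionally correct. By Step 1 of Proposition~\ref{prop:smoothing}, its singular locus is $\{x=0,\ z=0\}$. Thus $\dim\Inst(f_0)=d$, which gives the asserted formula.

The nearby image is obtained from the source by identifying $z$ with $-z$ along $D^2(f_t)$. The source is contractible. So is the quotient of $D^2(f_t)$, which is the Milnor fibre of the trivial family $Z\times\CC\to\CC$. Hence the nearby image is homotopy equivalent to $\Sigma D^2(f_t)$.

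Finally, $D^2(f_t)$ is the Milnor fibre of $h+z^2$ on $Z\times\CC$, which is $\Sigma F$ by the usual join argument. Namely, take $t>0$, use a product neighbourhood and project to the $z$-disc. This is a fibration with fibre $F$ away from $z=\pm\sqrt t$, and small discs around these two points have contractible preimages. The preimages of the half-discs $\pm\operatorname{Re}z\ge0$ are therefore contractible, and they meet in the product of $F$ with an interval. So the nearby image is homotopy equivalent to $\Sigma^2K$. \qed

\subsection{The projective plane again}\label{sec:revisit}

Let $L$ be the triangulation in Example~\ref{ex:rp2}, realized by the standard basis of $\CC^6$. All fifteen edges belong to $L$, so every non-face has at least three vertices. The last paragraph of the proof of Lemma~\ref{lem:equations} shows that $q_3,\dots,q_6$ cut out $C(L)$.

The matrix $A(x)$ has the entry $x_i^{\,j}$ in row $j$ and column $i+j$. If $x_i$ is the first non-zero coordinate of $x$, then row $j$ begins in column $i+j$. So $A(x)$ is in echelon form and has rank four for every $x\ne0$. Proposition~\ref{prop:smoothing}, with $m=6$, $r=4$ and $d=9$, proves the claim of the example.

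This fibre cannot occur for a function on a smooth space. By A'Campo's theorem \cite{AC}, the monodromy at a critical point has Lefschetz number zero, whereas every self-map of $\RR\PP^2$ has Lefschetz number one. Singular total spaces are therefore necessary in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. \textbf{35} (1973), 113--118.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bob} J. Fern\'andez de Bobadilla, \emph{On homotopy types of complements of analytic sets and Milnor fibres}, Topology of algebraic varieties and singularities, Contemp. Math. \textbf{538}, 2011, 363--367.

\bibitem{FM} J. Fern\'andez de Bobadilla and M. A. Marco-Buzun\'ariz, \emph{Topology of hypersurface singularities with 3-dimensional critical set}, arXiv:1002.3774.

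\bibitem{Gra} H.-G. Gr\"abe, \emph{\"Uber den arithmetischen Rang quadratfreier Potenzproduktideale}, Math. Nachr. \textbf{120} (1985), 217--227.

\bibitem{Ham} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. \textbf{191} (1971), 235--252.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{IN} M. Ishikawa and T.-T. Nguyen, \emph{Homogeneous Milnor fibers and Kato--Matsumoto bounds via simplicial multiwedges}, arXiv:2609.11396.

\bibitem{KK} M. Kapovich and J. Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

\bibitem{KM} M. Kato and Y. Matsumoto, \emph{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 131--136.

\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Some remarks on relative monodromy}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 397--403.

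\bibitem{LPZ} Y. Liu, G. Pe\~nafort Sanchis and M. Zach, \emph{Cohomological connectivity of perturbations of map-germs}, arXiv:2103.14685.

\bibitem{MM} W. L. Marar and D. Mond, \emph{Multiple point schemes for corank 1 maps}, J. London Math. Soc. (2) \textbf{39} (1989), 553--567.

\bibitem{Mil} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Springer, 2020.

\bibitem{Mor} J. W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem{PZ} G. Pe\~nafort Sanchis and M. Zach, \emph{Kato-Matsumoto-type results for disentanglements}, arXiv:1807.07183.

\bibitem{SV} T. Schmitt and W. Vogel, \emph{Note on set-theoretic intersections of subvarieties of projective space}, Math. Ann. \textbf{245} (1979), 247--253.

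\bibitem{Sie} D. Siersma, \emph{Isolated line singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2, 1983, 485--496.

\bibitem{Sim} C. Simpson, \emph{Local systems on proper algebraic $V$-manifolds}, Pure Appl. Math. Q. \textbf{7} (2011), 1675--1759.

\bibitem{Suc} A. I. Suciu, \emph{Highly connected non-formal Milnor fibers via polyhedral products}, arXiv:2605.09254.

\bibitem{Zub} H. Zuber, \emph{Non-formality of Milnor fibres of line arrangements}, Bull. London Math. Soc. \textbf{42} (2010), 905--911.

\end{thebibliography}

\end{document}
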